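\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\per}{{\rm per}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Proof of Whitham's Criterion for Wave Trains\\ in the Ostrovsky Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

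\begin{document}
\maketitle

\begin{abstract}
Johnson, Oregero and Perkins proved that a periodic traveling wave of the Ostrovsky equation is modulationally stable when its Whitham system is strictly hyperbolic, and spectrally unstable when that system is elliptic. We give a short proof of this theorem. The small Bloch eigenvalues are the zeros of one scalar function, and the linearized momentum law gives an exact formula for that function. By the chain rule, its quadratic part is a nonzero multiple of the characteristic polynomial of the Whitham matrix. No spectral projections or Jordan chains are used, and no matrix entries have to be compared. We also show by an example that the restriction to small Bloch frequencies in the definition of modulational stability cannot be dropped.
\end{abstract}

\section{Introduction}\label{s:intro}

Long, weakly nonlinear waves in a rotating fluid are commonly modeled by the Ostrovsky equation \cite{Ost78}
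\begin{equation}\label{e:ost}
(u_t+uu_x+\beta u_{xxx})_x=\gamma u,\qquad \beta\neq0,\quad\gamma>0.
\end{equation}
It differs from the Korteweg--de Vries equation by the Coriolis term $\gamma u$. One effect of this term is that periodic traveling waves can be unstable to slow modulations. For waves of small amplitude this was proved by Bhavna, Johnson \& Pandey \cite{BJP}. Numerical spectra at large amplitude can be found in \cite{CJ}.

At arbitrary amplitude, Whitham's theory \cite{W65} offers a formal test for this instability. It predicts that the wave number $k$ and the mean momentum $P$ of a modulated wave obey a system
\[
\partial_S(k,P)^T=\cW\,\partial_X(k,P)^T
\]
in slow variables $(X,S)$, where $\cW=\cW(k,P)$ is a real $2\times2$ matrix. The system is \emph{strictly hyperbolic} if the eigenvalues of $\cW$ are real and distinct, and \emph{elliptic} if they are not real. Johnson, Oregero \& Perkins \cite{JOP} derived this system for \eqref{e:ost} and proved that its type governs the spectrum of the linearized equation. Our purpose is to give a short proof of their result \cite[Theorem 1.3]{JOP}. We work under the two standing assumptions of that paper, which are recalled in Section \ref{s:basics}.

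\begin{theorem}\label{t:main}
Let $\phi$ be a periodic traveling wave of \eqref{e:ost}, with wave number $k$ and speed $c$, that satisfies Assumptions \ref{a:family} and \ref{a:ker}. Let $\alpha_1,\alpha_2$ be the eigenvalues of $\cW$ at $\phi$. For small Bloch frequencies $\xi$, the Bloch eigenvalues in a fixed neighborhood of the origin are
\begin{equation}\label{e:expansion}
\lambda_j(\xi)=ik\xi(\alpha_j+c)+o(\xi),\qquad j=1,2.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If the Whitham system is strictly hyperbolic at $\phi$, then $\phi$ is spectrally modulationally stable.
\item[(ii)] If the Whitham system is elliptic at $\phi$, then $\phi$ is spectrally unstable to perturbations in $L^2(\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:wording}
Modulational stability is meant as it is defined and proved in \cite[Definition 4.3]{JOP}: the Bloch eigenvalues with $\lambda$ and $\xi$ both small are purely imaginary. The statement of \cite[Theorem 1.3]{JOP} paraphrases this by saying that the whole $L^2(\R)$-spectrum near the origin is purely imaginary. Taken literally, the paraphrase is a stronger claim, since it involves every $\xi$. In Section \ref{s:comments} we prove it under one further condition, and we show that without a further condition it is false.
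\end{remark}

Results of this kind have mainly been proved in two ways. The first expands a periodic Evans function at the origin and identifies its leading Taylor polynomial with the characteristic polynomial of the Whitham system; see Serre \cite{Serre} and Johnson \& Zumbrun \cite{JZ}. The second projects the Bloch operators onto their critical eigenspaces; see \cite{JZB,BNR,CMP}. The proof in \cite{JOP} is of the second kind. It determines the generalized kernels of an operator pencil and of its adjoint, continues dual bases analytically in $\xi$, and adjusts these bases. It then expands two reduced matrices, rescales them, and matches the result with $\cW$ entry by entry.

Our proof needs none of these steps. It rests on two identities, each proved in a few lines. Lemma \ref{l:law} writes the solvability condition of the eigenvalue problem exactly in terms of the linearized momentum density and flux. Lemma \ref{l:chain} says that, to first order, linearizing on a Bloch wave amounts to differentiating along the family of periodic waves. Together they produce the Whitham system in the form in which it is defined.

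Several ingredients are borrowed. Lyapunov--Schmidt reduction of side-band problems is classical; see Bridges \& Mielke \cite{BM}. The use of conservation laws to find the leading part of a dispersion function goes back at least to \cite{Serre}. The appearance of $\partial_k\phi$ as the first correction to the Bloch eigenfunction is known from \cite{DSSS,JZB,BNR}, and the symmetry argument for part (i) is the one in \cite{CMP,JOP}. The contribution here is the combination of Lemmas \ref{l:law} and \ref{l:chain} with a scalar reduction, which removes the computations.

Section \ref{s:basics} fixes the setting and Section \ref{s:whitham} recalls the Whitham system. Section \ref{s:spectral} reduces the spectral problem to a scalar equation, and Section \ref{s:proof} completes the proof. Section \ref{s:comments} and Appendix \ref{s:example} contain complements that the proof does not use.

\medskip
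\noindent{\bf Notation:} We write $L^2_\per$ and $H^s_\per$ for spaces of complex $1$-periodic functions of $\theta$, and $\av f=\int_0^1f\,d\theta$. A prime on such a function denotes $\partial_\theta$, and $\partial_\theta^{-1}$ is the mean-zero antiderivative of a mean-zero function.

\section{Basic Structure of the Equation}\label{s:basics}

\subsection{Conservation of Momentum}

By a \emph{differential polynomial} we mean a polynomial, with constant coefficients, in $u$ and its $x$- and $t$-derivatives. We will use the following four:
\begin{align*}
m&=\gamma^{-1}(u_t+uu_x+\beta u_{xxx}), & N&=\gamma(u-m_x),\\
p&=\tfrac12u^2, & q&=-\tfrac13u^3+\beta\left(\tfrac12u_x^2-uu_{xx}\right)+\tfrac\gamma2m^2.
\end{align*}
Equation \eqref{e:ost} reads $N=0$. Since $mN=u(u_t+uu_x+\beta u_{xxx})-\frac\gamma2(m^2)_x$, every smooth function $u$ satisfies
\begin{equation}\label{e:law}
mN=p_t-q_x.
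\end{equation}
For solutions of \eqref{e:ost}, this is the conservation of momentum.

\subsection{Periodic Waves \& Nondegeneracy}

A periodic traveling wave is a solution $u=\phi(\theta)$, where $\theta=kx-\omega t$, $\omega=kc$, $k>0$, and $\phi$ is real and $1$-periodic. Its profile satisfies
\begin{equation}\label{e:profile}
k^2\left(-c\phi+\tfrac12\phi^2+\beta k^2\phi''\right)''=\gamma\phi,
\end{equation}
and so has mean zero. The following hypotheses are Assumptions 2.1 and 2.3 of \cite{JOP}, except that we do not need $\phi$ to be even.

\begin{assumption}\label{a:family}
The wave belongs to a smooth family $\phi(\theta;k,P)$, $c(k,P)$ of nonconstant solutions of \eqref{e:profile}, where $(k,P)$ ranges over an open set and $P=\frac12\av{\phi^2}$.
\end{assumption}

(The momentum per period is $P/k$, so it could equally serve as the second parameter.)

\begin{assumption}\label{a:ker}
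The Hessian $\widetilde{\cL}=-\gamma(k\partial_\theta)^{-2}-c+\phi+\beta k^2\partial_\theta^2$, compressed to the mean-zero subspace of $L^2_\per$, has kernel ${\rm span}\{\phi'\}$.
\end{assumption}

Linearizing \eqref{e:profile} gives the operator
\[
\cL=\gamma+k^2\partial_\theta^2\left(c-\phi-\beta k^2\partial_\theta^2\right).
\]
Its periodic null vectors have mean zero, and $\cL=-k^2\partial_\theta^2\widetilde{\cL}$ on mean-zero functions. Differentiating \eqref{e:profile} in $P$ gives $\cL\phi_P=-k^2c_P\phi''$. If $c_P$ vanished, then $\phi_P$ would be a multiple of $\phi'$, contradicting $\av{\phi\phi_P}=1$. Hence, as in \cite[Section 2.3]{JOP},
\begin{equation}\label{e:nondeg}
\ker_{L^2_\per}\cL={\rm span}\{\phi'\}\qquad\text{and}\qquad\omega_P\neq0.
\end{equation}

\section{The Whitham System}\label{s:whitham}

Evaluating a differential polynomial $G$ on the wave gives a periodic function of $\theta$, which we denote by $G^\phi$. It depends smoothly on $(k,P)$. We have $N^\phi=0$, that is, $k(m^\phi)'=\phi$. Also $m^\phi$ has mean zero, being a $\theta$-derivative. Thus $m^\phi=k^{-1}\partial_\theta^{-1}\phi\neq0$, and
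\begin{equation}\label{e:PQ}
\av{p^\phi}=P,\qquad
\av{q^\phi}=\av{-\frac13\phi^3+\frac32\beta k^2(\phi')^2+\frac{\gamma}{2k^2}\left(\partial_\theta^{-1}\phi\right)^2}=:Q(k,P).
\end{equation}
The Whitham system of \cite[Section 3.1]{JOP} consists of the conservation of waves and the averaged momentum law:
\begin{equation}\label{e:whitham}
k_S=-\omega_X,\quad P_S=Q_X,\qquad\text{so that}\qquad
\cW=\begin{pmatrix}-\omega_k&-\omega_P\\ Q_k&Q_P\end{pmatrix}.
\end{equation}
We use \eqref{e:whitham} only as the definition of $\cW$.

\section{Spectral Analysis}\label{s:spectral}

\subsection{Linearization \& Bloch Eigenvalues}

A perturbation $e^{\lambda t}v(\theta)$ solves the linearization of \eqref{e:ost} when $\cL v=\lambda k\partial_\theta v$. The \emph{$L^2(\R)$-spectrum} is the set of $\lambda$ for which $\cL-\lambda k\partial_\theta:H^4(\R)\to L^2(\R)$ is not invertible. Setting $v=e^{i\xi\theta}w$ with $\xi\in[-\pi,\pi]$ leads to
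\[
\cT(\lambda,\xi)=\gamma+D^2(c-\phi-\beta D^2)-\lambda D:H^4_\per\to L^2_\per,\qquad D=k(\partial_\theta+i\xi).
\]
This operator is Fredholm of index zero, since it is a compact perturbation of the isomorphism $-\beta(k^4\partial_\theta^4+1)$. We call $\lambda$ a \emph{Bloch eigenvalue at $\xi$} if $\cT(\lambda,\xi)$ has a nontrivial kernel.

\begin{definition}\label{d:stab}
The wave is \emph{spectrally unstable} if its $L^2(\R)$-spectrum meets $\{\Re\lambda>0\}$. It is \emph{spectrally modulationally stable} if there are $r,\xi_0>0$ such that every Bloch eigenvalue with $|\lambda|<r$ and $|\xi|<\xi_0$ is purely imaginary.
\end{definition}

We recall two standard facts.

\begin{lemma}\label{l:floquet}
(a) The $L^2(\R)$-spectrum is the set of all Bloch eigenvalues.

(b) If $\lambda$ is a Bloch eigenvalue at $\xi\neq0$, then so is $-\bar\lambda$.
\end{lemma}

\begin{proof}
(a) Cutting off a Bloch solution $e^{i\xi\theta}w$ on longer and longer intervals gives approximate null vectors in $L^2(\R)$. Conversely, if every $\cT(\lambda,\xi)$ is injective, then each is invertible, and the inverses are uniformly bounded by continuity in $\xi$. The Bloch transform turns $\cL-\lambda k\partial_\theta$ into multiplication by $\cT(\lambda,\cdot)$, so this operator is invertible too.

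(b) For $\xi\neq0$ the operator $D$ is skew-adjoint and invertible. Then $\cT(\lambda,\xi)$ has the same kernel as
\begin{equation}\label{e:H}
\cH(\lambda,\xi)=-\gamma D^{-2}-c+\phi+\beta D^2+\lambda D^{-1}.
\end{equation}
With domain $H^2_\per$, this operator is Fredholm of index zero, and its adjoint is $\cH(-\bar\lambda,\xi)$.
\end{proof}

\subsection{Two Identities}

Let $G$ be a differential polynomial and let $\nu,\tau\in\C$. The linearization of $G$ about the wave sends $e^{\nu x+\tau t}w(\theta)$ to $e^{\nu x+\tau t}(G_{\nu,\tau}w)(\theta)$, where
\begin{equation}\label{e:lin}
G_{\nu,\tau}=\sum_{i,j}\left(\frac{\partial G}{\partial u_{ij}}\right)^{\!\phi}(k\partial_\theta+\nu)^i(-\omega\partial_\theta+\tau)^j,\qquad u_{ij}=\partial_x^i\partial_t^ju.
\end{equation}
Since $e^{\lambda t+i\xi\theta}=e^{ik\xi x+(\lambda-ikc\xi)t}$, we have $N_{0,0}=\cL$ and, more generally,
\begin{equation}\label{e:dictionary}
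\cT(\lambda,\xi)=N_{\nu,\tau}\qquad\text{for}\quad\nu=ik\xi,\quad\tau=\lambda-c\nu.
\end{equation}

\begin{lemma}\label{l:law}
For all $\nu,\tau\in\C$ and $w\in H^4_\per$,
\[
\av{m^\phi N_{\nu,\tau}w}=\tau\av{p_{\nu,\tau}w}-\nu\av{q_{\nu,\tau}w}.
\]
\end{lemma}

\begin{proof}
Linearizing \eqref{e:law} and using $N^\phi=0$ gives
\[
m^\phi N_{\nu,\tau}w=(-\omega\partial_\theta+\tau)\,p_{\nu,\tau}w-(k\partial_\theta+\nu)\,q_{\nu,\tau}w.
\]
Now average over a period.
\end{proof}

Given $(\nu,\tau)$, define a complex derivative along the family of waves, at fixed $\theta$, by
\begin{equation}\label{e:delta}
\delta=\nu\,\partial_k-\frac{\tau+\omega_k\nu}{\omega_P}\,\partial_P.
\end{equation}
This makes sense by \eqref{e:nondeg}, and it is chosen so that $\delta k=\nu$ and $\delta\omega=-\tau$. We set $\varepsilon=|\nu|+|\tau|$.

\begin{lemma}\label{l:chain}
For every differential polynomial $G$, uniformly in $\theta$ as $\varepsilon\to0$,
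\[
G_{\nu,\tau}(\phi'+\delta\phi)=(G^\phi)'+\delta(G^\phi)+\cO(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
For $G=u_{ij}$ we have $G^\phi=a\phi^{(i+j)}$ with $a=k^i(-\omega)^j$. Since $\nu=\delta k$ and $\tau=-\delta\omega$, the binomial theorem gives
\[
(k\partial_\theta+\nu)^i(-\omega\partial_\theta+\tau)^j(\phi'+\delta\phi)
=a\phi^{(i+j+1)}+a\,\delta\phi^{(i+j)}+(\delta a)\,\phi^{(i+j)}+\cO(\varepsilon^2).
\]
This is the claim for $u_{ij}$. For general $G$, multiply by $(\partial G/\partial u_{ij})^\phi$, sum over $i$ and $j$, and use the chain rule.
\end{proof}

\subsection{Reduction to a Scalar Equation}

\begin{proposition}\label{p:reduction}
There is a holomorphic function $d(\nu,\tau)$, defined near the origin of $\C^2$, that vanishes exactly when $N_{\nu,\tau}$ has a nontrivial kernel in $H^4_\per$. It satisfies
\[
-\omega_P\,d(\nu,\tau)=\det(\tau I-\nu\cW)+\cO(\varepsilon^3).
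\]
\end{proposition}

\begin{proof}
Let $Z=\{z\in H^4_\per:\av{\phi'z}=0\}$ and $g=m^\phi/\av{(m^\phi)^2}$, so that $\av{m^\phi g}=1$. By \eqref{e:nondeg}, the index-zero operator $N_{0,0}=\cL$ maps $Z$ bijectively onto a subspace of codimension one. By Lemma \ref{l:law} at $\nu=\tau=0$, this subspace does not contain $g$. Hence
\[
Z\times\C\ni(z,d)\longmapsto N_{\nu,\tau}z-dg\in L^2_\per
\]
is an isomorphism at $\varepsilon=0$. It therefore has a bounded inverse, holomorphic in $(\nu,\tau)$, for small $\varepsilon$.

Put $w_0=\phi'+\delta\phi$. Since $N^\phi$ vanishes for all $(k,P)$, Lemma \ref{l:chain} gives $N_{\nu,\tau}w_0=\cO(\varepsilon^2)$. So there is a unique pair $(z,d)\in Z\times\C$ with
\begin{equation}\label{e:LS}
N_{\nu,\tau}w=dg,\qquad w=w_0+z.
\end{equation}
This pair is holomorphic in $(\nu,\tau)$, and $\|z\|_{H^4}=\cO(\varepsilon^2)$. If $d=0$, then $w$ is a nonzero null vector. Conversely, for small $\varepsilon$ we have $\av{\phi'w_0}\neq0$, so any null vector can be written as $sw_0+\tilde z$ with $s\in\C$ and $\tilde z\in Z$. Uniqueness gives $(\tilde z,0)=s(z,d)$, and a nonzero null vector thus forces $d=0$.

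Now multiply \eqref{e:LS} by $m^\phi$ and average. Lemma \ref{l:law} gives the exact formula
\[
d=\tau\av{p_{\nu,\tau}w}-\nu\av{q_{\nu,\tau}w}.
\]
The operators $p_{\nu,\tau}$ and $q_{\nu,\tau}$ have order at most three, so $z$ contributes $\cO(\varepsilon^2)$ to each average. By Lemma \ref{l:chain} and \eqref{e:PQ}, the averages are then $\delta P+\cO(\varepsilon^2)$ and $\delta Q+\cO(\varepsilon^2)$. Therefore
\[
d=\tau\,\delta P-\nu\,\delta Q+\cO(\varepsilon^3)=(\tau-\nu Q_P)\,\delta P-\nu^2Q_k+\cO(\varepsilon^3).
\]
Since $-\omega_P\,\delta P=\tau+\nu\omega_k$ by \eqref{e:delta}, we conclude that
\[
-\omega_Pd=(\tau+\nu\omega_k)(\tau-\nu Q_P)+\nu^2\omega_PQ_k+\cO(\varepsilon^3)=\det(\tau I-\nu\cW)+\cO(\varepsilon^3).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\nu=ik\xi$ and $\mu_j=\alpha_j+c$. By \eqref{e:dictionary} and Proposition \ref{p:reduction}, the Bloch eigenvalues with $\lambda$ and $\xi$ small are the zeros of
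\[
f(\lambda,\nu):=-\omega_P\,d(\nu,\lambda-c\nu)=(\lambda-\mu_1\nu)(\lambda-\mu_2\nu)+\cO\left(|\lambda|^3+|\nu|^3\right).
\]
A sufficiently small zero satisfies $|\lambda|^2\leq C(|\lambda||\nu|+|\nu|^2)$, and hence $|\lambda|\leq R|\nu|$ for a constant $R$. We may take $R>\max_j|\mu_j|$. For $\xi=0$ the only small zero is thus $\lambda=0$. For $\xi\neq0$ write $\lambda=\mu\nu$. Then
\[
\nu^{-2}f(\mu\nu,\nu)=(\mu-\mu_1)(\mu-\mu_2)+\cO(|\nu|)\qquad\text{uniformly for }|\mu|\leq R.
\]
By Rouch\'e's theorem, for small $\xi\neq0$ there are exactly two zeros $\mu_j(\xi)$ in this disk, counted with multiplicity, and $\mu_j(\xi)\to\mu_j$ as $\xi\to0$. This proves \eqref{e:expansion}.

Suppose that $\mu_1$ and $\mu_2$ are real and distinct, and fix small disjoint disks centered at them. For small $\xi\neq0$, each disk contains exactly one zero. Since $\nu$ is imaginary, Lemma \ref{l:floquet}(b) says that the zeros are symmetric under $\mu\mapsto\bar\mu$. Both zeros are therefore real, and both eigenvalues $ik\xi\mu_j(\xi)$ are purely imaginary. This proves (i).

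Suppose instead that $\mu_1$ and $\mu_2$ are not real. They are complex conjugates, so we may assume $\Im\mu_1<0$. Then $\Re\lambda_1(\xi)=-k\xi\,\Im\mu_1(\xi)>0$ for small $\xi>0$. By Lemma \ref{l:floquet}(a), $\lambda_1(\xi)$ lies in the $L^2(\R)$-spectrum. This proves (ii).\qed

\section{Comments on the Scope of the Theorem}\label{s:comments}

We first return to Remark \ref{r:wording}. Assumption \ref{a:ker} concerns only $\xi=0$, and it allows $\lambda=0$ to be a Bloch eigenvalue at other frequencies as well. The usual Krein signature argument shows that such eigenvalues are harmless unless they are neutral.

\begin{proposition}\label{p:line}
In the setting of Theorem \ref{t:main}(i), suppose that $\av{\bar wD^{-1}w}\neq0$ whenever $0<|\xi|\leq\pi$ and $0\neq w\in\ker\cT(0,\xi)$. Then the whole $L^2(\R)$-spectrum in a neighborhood of the origin is purely imaginary.
\end{proposition}

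\begin{proof}
Otherwise there are Bloch eigenvalues $\lambda_n\to0$ with $\Re\lambda_n\neq0$, at frequencies $\xi_n\to\xi$, with eigenfunctions $w_n$ of unit $L^2$ norm. Theorem \ref{t:main}(i) gives $\xi\neq0$. Write $D_n=k(\partial_\theta+i\xi_n)$. The imaginary part of $\av{\bar w_n\cH(\lambda_n,\xi_n)w_n}=0$ gives $\av{\bar w_nD_n^{-1}w_n}=0$. By \eqref{e:H} the $w_n$ are bounded in $H^2_\per$. A subsequence therefore converges in $L^2_\per$ to a unit vector $w\in\ker\cT(0,\xi)$ with $\av{\bar wD^{-1}w}=0$, a contradiction.
\end{proof}

Some additional condition is necessary, as the next result shows. It is proved in Appendix \ref{s:example}.

\begin{proposition}\label{p:example}
Let $\beta=-1$ and $\gamma=25/4$. There are even waves with $c>0$ that satisfy Assumptions \ref{a:family} and \ref{a:ker} and have a strictly hyperbolic Whitham system, but whose $L^2(\R)$-spectrum contains non-imaginary points arbitrarily close to the origin. Every wave with nearby profile, period and speed is a translate of a member of the family in Assumption \ref{a:family}.
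\end{proposition}

Finally, Theorem \ref{t:main} and its proof also apply to the reduced equation $\beta=0$, discussed in \cite[Section 6]{JOP}, provided that $c-\phi$ never vanishes. One replaces $H^4$ by $H^2$ throughout. The operator $\cT$ is then of second order with nonvanishing leading coefficient, and $q_{\nu,\tau}$ is of first order. The operator \eqref{e:H} is bounded on $L^2_\per$, and it has index zero as a compact perturbation of multiplication by $\phi-c$.

\appendix
\section{Proof of Proposition \ref{p:example}}\label{s:example}

Bhavna, Kumar \& Pandey \cite{BKP} observed that, for the zero solution with $\beta<0$ in our convention, two Bloch eigenvalues can collide at $\lambda=0$ and $\xi=\pi$. We unfold one such collision. Put
\[
K=2\pi k,\qquad c_*(s)=s^2+\frac{25}{4s^2},\qquad\Omega(s)=sc_*(s),\qquad\ell(s)=c_*(s)-c_*(1).
\]
The function $\ell$ is even and vanishes only at $\pm1$ and $\pm\frac52$. Also $\Omega''(s)>0$ for $s>0$. We will need the values
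\[
\ell(\tfrac12)=18,\quad\ell(\tfrac32)=-\tfrac{20}{9},\quad\ell(2)=-\tfrac{27}{16},\quad\ell(3)=\tfrac{22}{9},\quad\ell(4)=\tfrac{585}{64},\quad\ell(5)=18.
\]

\smallskip\noindent{\it Step 1: The waves.}
In Fourier coefficients, \eqref{e:profile} reads $\hat\phi_0=0$ and
\[
\left(c_*(Kn)-c\right)\hat\phi_n+\tfrac12\widehat{(\phi^2)}_n=0,\qquad n\neq0.
\]
Since $\ell(n)\neq0$ for integers $n\geq2$, the standard Lyapunov--Schmidt construction of Stokes waves applies (see \cite[Theorem 2.1]{BKP}). It gives even solutions with $\hat\phi_{\pm1}=a$, analytic in $(a,K)$ near $(0,1)$, with $\phi=0$ and $c=c_*(K)$ at $a=0$. Replacing $a$ by $-a$ shifts $\phi$ by half a period, so $c$, $P$ and $Q$ are even in $a$. By induction, the coefficient of $a^j$ in $\phi$ is a trigonometric polynomial of degree at most $j$. For $n\geq1$ write $\hat\phi_n=A_na^n+\cO(a^{n+1})$. The equation for $n=1$ gives $c=c_*(K)+A_2a^2+\cO(a^4)$. At $K=1$ we have $\ell(n)A_n=-\frac12\sum_{j=1}^{n-1}A_jA_{n-j}$ for $n\geq2$, so that
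\[
A_1=1,\quad A_2=\frac8{27},\quad A_3=-\frac4{33},\quad A_4=\frac{2^8\cdot31}{3^8\cdot11\cdot13},\quad A_5=-\frac{A_4+A_2A_3}{18}.
\]

Let $a>0$ be small and $K$ close to $1$. Then $c>0$, and Assumption \ref{a:family} holds because $P=a^2+\cO(a^4)$. At $(a,K)=(0,1)$, the kernel of $\widetilde{\cL}$ is spanned by $\sin2\pi\theta$ and $\cos2\pi\theta$. Nearby, by parity, the odd kernel is spanned by $\phi'$, and any even null vector is a multiple of some $z=\cos2\pi\theta+o(1)$. Such a $z$ would be orthogonal to $\widetilde{\cL}\phi_a=c_a\phi$. This is impossible, since $c_a\neq0$ and $\av{\phi z}=a(1+o(1))$. So Assumption \ref{a:ker} holds.

Any nearby profile can be translated into $\phi+Z$. There $\cL$ is injective with closed range, so \eqref{e:profile} has at most one nearby solution for each nearby $(k,c)$. Since $c_P\neq0$, the family supplies this solution. This proves the last sentence of the proposition.

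Next, $\omega=\Omega(K)/2\pi+kA_2P+\cO(P^2)$, and \eqref{e:PQ} gives $Q=-\Omega'(K)P+\cO(P^2)$. The discriminant of $\cW$ is therefore
\[
(\omega_k+Q_P)^2-4\omega_PQ_k=4KA_2\,\Omega''(K)P+\cO(P^2)>0,
\]
and the Whitham system is strictly hyperbolic.

\smallskip\noindent{\it Step 2: Reduction near $\xi=\pi$.}
Let $\lambda=i\sigma$ and $\xi=\pi+2\pi\eta$, and index the mode $e^{2\pi in\theta}$ by $j=n+\frac12$. The operator \eqref{e:H} has off-diagonal entries $\hat\phi_{j-j'}$ and diagonal entries
\[
h_j=c_*\left(K(j+\eta)\right)-c+\frac{\sigma}{K(j+\eta)}.
\]
This matrix is symmetric, real for real parameters, and invariant under $(j,\sigma,\eta)\mapsto(-j,-\sigma,-\eta)$. At $(\sigma,\eta,a,K)=(0,0,0,1)$ it is diagonal with entries $\ell(j)$, which vanish only for $j=\pm\frac52$. Eliminating all other modes, we find that the Bloch eigenvalues near this point are the zeros of
\[
\Delta=\det\begin{pmatrix}E+F&B\\B&E-F\end{pmatrix}=E^2-B^2-F^2.
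\]
Here $E,B,F$ are analytic in $(\sigma,\eta,a,K)$ and real for real arguments. In $(\sigma,\eta)$, the functions $E$ and $B$ are even and $F$ is odd. At $a=0$ we have $B=0$ and $E+F=h_{5/2}$. Below, $E_n,B_n,F_n$ denote the homogeneous parts of degree $n$ in $(\sigma,\eta)$.

\smallskip\noindent{\it Step 3: The coupling does not vanish.}
The Neumann series for the eliminated block gives
\[
B=\sum(-1)^{r-1}\frac{\hat\phi_{j_1-j_0}\cdots\hat\phi_{j_r-j_{r-1}}}{h_{j_1}\cdots h_{j_{r-1}}}.
\]
The sum is over paths from $j_0=-\frac52$ to $j_r=\frac52$ that avoid $\pm\frac52$ in between. Since $\hat\phi_n=\cO(a^{|n|})$, we get $B_0=a^5(b(K)+\cO(a))$, and only increasing paths contribute to $b$. At $K=1$, the paths with a step of length $4$ or $5$ contribute
\[
A_5-\frac{2A_4}{\ell(3/2)}=\frac{38}{45}A_4-\frac{A_2A_3}{18}.
\]
The denominator of $\frac{38}{45}A_4$ in lowest terms is divisible by $13$. All other terms of $b(1)$ are rational with denominators prime to $13$. Hence $b(1)\neq0$.

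\smallskip\noindent{\it Step 4: Choice of the wave number.}
At $a=0$ we have $E_0=c_*(5K/2)-c_*(K)$, which vanishes at $K=1$ with $K$-derivative $21$. Let $\varsigma$ be the sign of $b(1)$. By the implicit function theorem, we can choose $K=K(a)\to1$ so that $E_0=-\varsigma B_0$. For small $a>0$ we then have $E_0=-|B_0|<0$. Thus $\Delta$ has no constant or linear term in $(\sigma,\eta)$, and its quadratic part is
\[
\Delta_2=-F_1^2-2|B_0|\,(E_2+\varsigma B_2).
\]
At $(a,K)=(0,1)$ we have $B=0$ and $E+F=\left(\Omega(s)-c_*(1)s+\sigma\right)/s$ with $s=\frac52+\eta$. So $\partial_\sigma F_1=\frac25$ there, and $E_2=\frac15\Omega''(\frac52)\eta^2$ on the line $F_1=0$. For small $a$ we may therefore use $(F_1,\eta)$ as coordinates. In them, $-\Delta_2$ has the matrix
\[
\begin{pmatrix}1+\cO(|B_0|)&\cO(|B_0|)\\ \cO(|B_0|)&2|B_0|\left(\frac15\Omega''(\frac52)+o(1)\right)\end{pmatrix},
\]
which is positive definite for small $a>0$.

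Fix such an $a$. Then $\Delta_2(\mu,1)$ has non-real roots, and $\eta^{-2}\Delta(\mu\eta,\eta)\to\Delta_2(\mu,1)$ locally uniformly in $\mu\in\C$ as $\eta\to0^-$. By Rouch\'e's theorem, $\Delta$ has non-real zeros $\sigma=\cO(|\eta|)$. The corresponding $\lambda=i\sigma$ are not purely imaginary and tend to zero. By Lemma \ref{l:floquet}(a), they lie in the $L^2(\R)$-spectrum.\qed

\end{document}
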